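\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_{p}^{n}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cl}{\operatorname{Cl}}

\begin{document}

\title{Salem sets of every dimension over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{11T23, 11G20, 05C48, 05D40}
\keywords{Salem sets, finite fields, Fourier transform, elliptic curves, Cayley graphs}

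\begin{abstract}
We prove that for every real $0<s<n$ and every prime $p$, the space $\F$ contains a set of $\lfloor p^{s}\rfloor$ points whose non-trivial Fourier coefficients are at most $C(n,s)p^{s/2}$. This answers a question of Chen, and disproves, for every non-integer $s$, his conjecture that such sets do not exist. More generally, abelian groups $G$ of bounded rank contain Salem sets of every size between $|G|^{\eps}$ and $|G|^{1-\eps}$, and polynomial size is necessary. In particular there are circulant graphs of every order, and of every even degree $N$ in this range, whose non-trivial eigenvalues are $O(\sqrt{N})$. The sets come from random covers of an elliptic curve over an auxiliary finite field.
\end{abstract}

\maketitle

\section{Introduction}

The size of a set limits the decay of its Fourier transform. If a probability measure on a compact set $E\subset\RR^{n}$ has Fourier transform $O(|\xi|^{-s/2})$, where $s\leq n$, then $E$ has Hausdorff dimension at least $s$. The sets for which this bound is sharp are called Salem sets. They exist in every dimension between $0$ and $n$, as Salem \cite{Salem} first showed on the line, and they have no exceptional directions for the dimension of their orthogonal projections. See \cite{Mattila} for this theory.

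We study the corresponding existence problem over finite fields. It is convenient to set up the notation in a non-trivial finite abelian group $G$. For $f:G\to\mathbb{C}$ and a character $\chi$ of $G$ put
\[
\widehat{f}(\chi)=\sum_{x\in G}f(x)\overline{\chi(x)},\qquad \Phi(f)=\max_{\chi\neq\chi_{0}}|\widehat{f}(\chi)|,
\]
where $\chi_{0}$ is the trivial character. For $E\subset G$ we write $\widehat{E}$ and $\Phi(E)$ instead of $\widehat{1_{E}}$ and $\Phi(1_{E})$. The characters of $\F$ are $x\mapsto e^{2\pi i x\cdot\xi/p}$ with $\xi\in\F$, and in this case we also write $\widehat{E}(\xi)$. Part $(a)$ of the following theorem is a consequence of Plancherel's identity. For part $(b)$ see Hayes \cite{Hayes}, and for other random models see Alon and Roichman \cite{AR} and Chen \cite{ChenSalem}.

\begin{theorem}[General bounds for Fourier coefficients]\label{thm:known}
Let $1\leq N\leq |G|/2$.

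(a) Every $E\subset G$ with $|E|=N$ satisfies $\Phi(E)\geq\sqrt{N/2}$.

(b) Most $E\subset G$ with $|E|=N$ satisfy $\Phi(E)=O(\sqrt{N\log|G|})$.
\end{theorem}

Iosevich and Rudnev \cite{IR} introduced the name Salem set for subsets of finite vector spaces which attain the lower bound up to a constant. Following Chen \cite{ChenProj}, we call $E\subset\F$ a $(C,s)$ \emph{Salem set} if
\[
p^{s}/C\leq |E|\leq Cp^{s}\quad\text{and}\quad \Phi(E)\leq C\sqrt{|E|}.
\]
The standard examples, such as spheres, paraboloids and polynomial curves, are algebraic varieties over $\FF_{p}$. For all of them $s$ is an integer.

In his work on projections in $\F$, Chen \cite{ChenProj} raised two problems. The first concerns the number of exceptional projections of a planar set. The expected bound now follows from the Szemer\'edi--Trotter theorem over prime fields of Lewko \cite{Lewko} and of Miao and Xie \cite{MX}. The second asks for which $s$ there are $(C,s)$ Salem sets with $C$ independent of $p$. Guided by the known examples and by a Euclidean problem \cite[Problem 20]{Mattila2004}, he suggested that $s$ has to be an integer. The precise statement is \cite[Conjecture 1.5]{ChenSalem}.

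\begin{conjecture}[Chen]\label{conj}
Let $s\in(0,n)$ be a non-integer and let $C>1$. Then the minimum of $\Phi(E)/\sqrt{|E|}$ over the sets $E\subset\F$ with $p^{s}/C\leq|E|\leq Cp^{s}$ tends to infinity with $p$.
\end{conjecture}

Fraser \cite[Section 1.1]{Fraser} records the existence problem as open apart from some integer values of $s$. We solve it for all $n$, all $s$ and all primes.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and $0<s<n$. There is a constant $C=C(n,s)$ such that for every prime $p$ there exists $E\subset\F$ with $|E|=\lfloor p^{s}\rfloor$ and
\[
|\widehat{E}(\xi)|\leq C\sqrt{|E|}\quad\text{for all }\xi\neq0.
\]
\end{theorem}

Thus Conjecture \ref{conj} fails for every $n$ and every non-integer $s$. By \cite[Proposition 1.7]{ChenProj} these sets have no exceptional projections: for every subspace $W$ of codimension $m$, the set $E$ meets at least $c(n,s)\min\{|E|,p^{m}\}$ cosets of $W$.

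The proof makes no use of the multiplication in $\FF_{p}$, and it gives the following more general statement.

\begin{theorem}\label{thm:group}
Let $r\geq1$ and $0<\eps<1/2$. There is a constant $C=C(r,\eps)$ with the following property. Let $G$ be a finite abelian group generated by $r$ elements, and let $N$ be an integer with $|G|^{\eps}\leq N\leq|G|^{1-\eps}$. Then there exists $E\subset G$ with
\[
|E|=N\quad\text{and}\quad\Phi(E)\leq C\sqrt{N}.
\]
If $N$ is even, we may also require that $E=-E$ and $0\notin E$.
\end{theorem}

In this range, therefore, the logarithm in Theorem \ref{thm:known} $(b)$ can be removed by a suitable choice of $E$, and Theorem \ref{thm:known} $(a)$ gives the true order of the minimum. For sets of less than polynomial size a classical moment argument, in the manner of Welch \cite{Welch}, shows that the constant cannot stay bounded. This gives a characterization.

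\begin{corollary}\label{cor:iff}
Fix $r$ and $\eps>0$. Let $G_{i}$ be finite abelian groups generated by $r$ elements, and let $N_{i}\to\infty$ be integers with $N_{i}\leq|G_{i}|^{1-\eps}$. There are sets $E_{i}\subset G_{i}$ with $|E_{i}|=N_{i}$ and $\Phi(E_{i})=O(\sqrt{N_{i}})$ if and only if $\log|G_{i}|=O(\log N_{i})$.
\end{corollary}

For the cyclic group $\ZZ_{M}=\ZZ/M\ZZ$ we obtain the following.

\begin{corollary}\label{cor:cyclic}
Let $0<\eps<1/2$, let $M^{\eps}\leq N\leq M^{1-\eps}$, and let $C=C(1,\eps)$.

(a) If $N$ is even, there is a simple $N$-regular circulant graph on $M$ vertices whose non-trivial eigenvalues have absolute value at most $C\sqrt{N}$.

(b) One can select $N$ rows of the $M\times M$ discrete Fourier matrix so that any two distinct columns of the resulting matrix, normalized to unit length, have inner product at most $C/\sqrt{N}$ in absolute value.
\end{corollary}

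Both bounds are optimal up to the constant, by Theorem \ref{thm:known} $(a)$.

Let us compare these results with earlier constructions. Square-root cancellation has long been known in groups of special orders. Examples are the difference sets of Singer \cite{Singer}, the affine $\FF_{q}$-lines in $\FF_{q^{k}}^{*}$ of Chung \cite{Chung} and Katz \cite{Katz}, and the abelian Ramanujan graphs of Li \cite{Li}. See \cite{XuXu} for the resulting partial Fourier matrices. Singer's sets would already contradict Conjecture \ref{conj} for $n=1$ and $s=1/2$, if $q^{2}+q+1$ were known to be prime for infinitely many prime powers $q$. Closest to our method are the graphs of Forey, Fres\'an, Kowalski and Wigderson \cite{FFKW}, which come from a curve inside its generalized Jacobian. In these examples the group and the size of the set are both produced by the construction, while we need to prescribe them independently. Explicit thin sets modulo a given prime were studied in \cite{BDFKK}, with bounds weaker than the random one.

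Several of our tools are borrowed. Points of an elliptic curve over $\FF_{q^{k}}$ whose first coordinate is parametrized by $\FF_{q}$ form the factor bases in the index calculus of Gaudry \cite{Gaudry} and Diem \cite{Diem}. Weil's bound was applied to covers of elliptic curves in \cite{FFSTV}. Replacing a multiplicative group by an elliptic curve whose order has a prescribed divisor is a familiar device, see for instance \cite{ECFFT}.

Section \ref{sec:pre} contains an outline and the lemmas that we need. In Section \ref{sec:model} we construct a random multiset and prove a dichotomy for its Fourier coefficients. Theorems \ref{thm:main} and \ref{thm:group} are proved in Section \ref{sec:proof}, and the corollaries in Section \ref{sec:cor}. Section \ref{sec:further} treats multisets and general finite fields, and lists what remains open.

\section{Preliminaries}\label{sec:pre}

A \emph{multiset} in $G$ is a function $\mu:G\to\{0,1,2,\dots\}$, and its size is $|\mu|=\sum_{x}\mu(x)$. We write $\langle f,w\rangle=\sum_{x}f(x)w(x)$. A family of random variables is \emph{$d$-wise independent} if every subfamily with at most $d$ members is independent.

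\medskip
\noindent{\bf Outline of the method.} Suppose that we want $N$ points in $G=\FF_{p}$. We choose a second prime $q$ close to $N$, and work in characteristic $q$. For a bounded $k$, the Hasse interval of the field $\FF_{q^{k}}$ is much longer than $p$. So some elliptic curve $\cC$ over this field has $G$ as a quotient of its group of points. Take a random polynomial $\phi$ of bounded degree, and let $\mu$ be the image in $G$ of the points of $\cC$ with first coordinate $\phi(t)$, $t\in\FF_{q}$.

We look at $\mu$ in two ways. It is a sum of $q$ small multisets with limited independence, and this gives the weak bound $\Phi(\mu)=O(N^{3/4})$. It is also the image of the $\FF_{q}$-points of a curve of bounded genus. By Weil's theorem, every Fourier coefficient of $\mu$ then either has the maximal size $|\mu|$ or is $O(\sqrt{q})$. The weak bound excludes the first case.

It remains to turn $\mu$ into a set. About $N^{2}/p$ points are repeated, which may be far more than $\sqrt{N}$. We show that the Fourier coefficients of the repeated part stay close to their expectations, and we correct the expectations by adding a sparse random set.

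\subsection{Curves over finite fields}

Let $X$ be a smooth, projective, geometrically irreducible curve of genus $g$ over $\FF_{q}$. Let $\Cl(X)$ be the group of $\FF_{q}$-rational divisors on $X$ modulo the divisors of functions in $\FF_{q}(X)^{*}$. We use the Riemann hypothesis for curves in the following form, see \cite[Chapters 5 and 9]{Rosen} or \cite[Appendix V]{Weil}.

\begin{lemma}[Weil]\label{lem:weil}
(1) We have $\big||X(\FF_{q})|-q-1\big|\leq2g\sqrt{q}$.

(2) Let $\omega$ be a character of finite order of $\Cl(X)$ which is non-trivial on the classes of degree zero. Then
\[
\Big|\sum_{P\in X(\FF_{q})}\omega(P)\Big|\leq(2g-2)\sqrt{q}.
\]
\end{lemma}

The sum in (2) is the linear coefficient of the $L$-function of $\omega$, a polynomial of degree $2g-2$ whose inverse roots have modulus $\sqrt{q}$. It is essential for us that the bound does not depend on the order of $\omega$.

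We also use the theorem of Deuring and Waterhouse \cite[Theorem 4.1]{Waterhouse}: if $Q$ is a power of the prime $q$, and $a$ is an integer with $|a|\leq2\sqrt{Q}$ and $q\nmid a$, then some elliptic curve over $\FF_{Q}$ has exactly $Q+1-a$ rational points.

\begin{lemma}\label{lem:elliptic}
Let $M\geq1$, and let $Q\geq M^{4}$ be a power of a prime $q$. There is an elliptic curve $\cC$ over $\FF_{Q}$ with
\[
Q+1-2\sqrt{Q}\leq|\cC(\FF_{Q})|\leq Q
\]
and a surjective homomorphism $\lambda:\cC(\FF_{Q})\to\ZZ_{M}$.
\end{lemma}

\begin{proof}
Choose $1\leq a_{0}\leq M^{2}$ with $a_{0}\equiv Q+1\pmod{M^{2}}$. If $q$ divided both $a_{0}$ and $a_{0}+M^{2}$, it would divide $M^{2}$, and then $a_{0}\equiv1\pmod q$, a contradiction. Let $a$ be one of these two numbers which is prime to $q$. Then $1\leq a\leq2\sqrt{Q}$, so there is an elliptic curve $\cC$ with $Q+1-a$ points.

By \cite[Corollary III.6.4]{Silverman} we have $\cC(\FF_{Q})\cong\ZZ_{b_{1}}\times\ZZ_{b_{2}}$ with $b_{1}\mid b_{2}$. Now $M^{2}$ divides $b_{1}b_{2}$, which divides $b_{2}^{2}$. Hence $M\mid b_{2}$, and $\lambda$ exists.
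\end{proof}

\subsection{Concentration estimates}

The next lemma will control both the random multiset and its repeated part.

\begin{lemma}\label{lem:moment}
Let $\ell,D\geq1$ be integers and let $q\leq|G|$. Let $\nu_{t}$, $t\in\FF_{q}$, be $2\ell^{2}$-wise independent random multisets in $G$, whose supports $B_{t}$ satisfy
\[
|B_{t}|\leq D\quad\text{and}\quad\PP(x\in B_{t})\leq1/|G|\ \text{ for all }x\in G.
\]
For $T\subset\FF_{q}$ with $1\leq|T|\leq\ell$ put $B_{T}=\bigcap_{t\in T}B_{t}$, and let $Y_{T}$ be a complex-valued function of $(\nu_{t})_{t\in T}$ with $|Y_{T}|\leq D$. Assume that $\PP(Y_{T}\neq0)\leq\beta$ when $|T|=1$, and that $Y_{T}=0$ when $|T|\geq2$ and $B_{T}=\emptyset$. Then
\[
\EE\Big|\sum_{T}(Y_{T}-\EE Y_{T})\Big|^{2\ell}\leq C(\ell,D)\Big(1+q\beta+\frac{q^{2}}{|G|}\Big)^{\ell}.
\]
\end{lemma}

\begin{proof}
The implied constants depend on $\ell$ and $D$. After division by $D$ we may assume $|Y_{T}|\leq1$. Put $Z_{T}=Y_{T}-\EE Y_{T}$. The moment is the sum, over all $(T_{1},\dots,T_{2\ell})$, of
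\begin{equation}\label{eq:term}
\EE\big(Z_{T_{1}}\cdots Z_{T_{\ell}}\overline{Z_{T_{\ell+1}}}\cdots\overline{Z_{T_{2\ell}}}\big).
\end{equation}
Each term involves at most $2\ell^{2}$ of the $\nu_{t}$, and these are independent. Join two indices $i,i'\in\{1,\dots,2\ell\}$ if $T_{i}\cap T_{i'}\neq\emptyset$. Then \eqref{eq:term} factorizes over the components of this graph, and it vanishes if some component is a single index. So only tuples with at most $\ell$ components contribute.

Let $I$ be a component, $U=\bigcup_{i\in I}T_{i}$ and $v=|U|$. We claim that
\begin{equation}\label{eq:component}
\EE\prod_{i\in I}|Z_{T_{i}}|=
\begin{cases}
O(\beta)&\text{if }v=1,\\
O(|G|^{1-v})&\text{if }v\geq2.
\end{cases}
\end{equation}
For $v=1$ this follows from $|Z_{T}|\leq2$ and $\EE|Z_{T}|\leq2\beta$.

Let $v\geq2$. Since $I$ is connected, there is a spanning tree on $U$ each of whose edges is contained in some $T_{i}$, $i\in I$. Assign every edge to one such $i$. Call an edge $\{t,t'\}$ \emph{active} if $B_{t}\cap B_{t'}\neq\emptyset$. Any $j$ given edges of the tree are all active with probability at most $(D/|G|)^{j}$. Indeed, these edges form a forest. Let $t$ be a leaf of the forest, with neighbour $t'$. Conditionally on the multisets at the other vertices, $B_{t}$ meets $B_{t'}$ with probability at most $D/|G|$. Delete this edge and use induction.

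Let $A_{i}$ be the event that all edges assigned to $i$ are active. The hypothesis gives $|Y_{T_{i}}|\leq1_{A_{i}}$, and hence $|Z_{T_{i}}|\leq1_{A_{i}}+\PP(A_{i})$. Expand the product of these bounds over $i\in I$. Each of the $2^{|I|}$ terms has expectation at most $(D/|G|)^{v-1}$, because the tree has $v-1$ edges. This proves \eqref{eq:component}.

For given $I$ and $v$ there are $O(q^{v})$ choices of $(T_{i})_{i\in I}$. Since $q\leq|G|$, the sum of \eqref{eq:component} over all connected choices is
\[
O\Big(q\beta+\sum_{v=2}^{2\ell^{2}}q^{v}|G|^{1-v}\Big)=O\big(q\beta+q^{2}/|G|\big).
\]
We multiply these bounds over the at most $\ell$ components, and sum over the $O(1)$ partitions of $\{1,\dots,2\ell\}$.
\end{proof}

We will also use Bernstein's inequality \cite[Section 2.8]{BLM}. If $Z_{j}$ are independent real random variables with mean zero, $|Z_{j}|\leq2$ and $\sum_{j}\EE Z_{j}^{2}\leq V$, then for $y>0$
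\begin{equation}\label{eq:bernstein}
\PP\Big(\Big|\sum_{j}Z_{j}\Big|\geq y\Big)\leq2\exp\Big(-\frac{y^{2}}{2V+4y/3}\Big).
\end{equation}

\section{Random multisets from elliptic curves}\label{sec:model}

In this section $G$ is generated by $r$ elements and has exponent $M$, so that $|G|^{1/r}\leq M\leq|G|$. We fix integers $d,k\geq1$ and a prime $q>\max\{3,d\}$ such that
\[
Q:=q^{k}\geq M^{4}.
\]

\subsection{The random model}

Write $G=\ZZ_{M_{1}}\times\dots\times\ZZ_{M_{r}}$ with $M_{1}=M$ and $M_{i}\mid M$, and let $e_{1},\dots,e_{r}$ be the standard generators. The elements $\gamma_{1}=e_{1}$ and $\gamma_{i}=e_{1}+e_{i}$, $2\leq i\leq r$, generate $G$, and each of them has order $M$.

Take $\cC$ and $\lambda$ from Lemma \ref{lem:elliptic}. The curve $\cC$ has an equation $y^{2}=f(x)$, where $f\in\FF_{Q}[x]$ is a monic squarefree cubic. Its neutral element is the point at infinity, and the negative of $(x,y)$ is $(x,-y)$. Define a surjective homomorphism
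\[
\pi:\cC(\FF_{Q})^{r}\to G,\qquad\pi(P_{1},\dots,P_{r})=\sum_{i=1}^{r}\lambda(P_{i})\gamma_{i}.
\]

Choose monic polynomials $\phi_{1},\dots,\phi_{r}\in\FF_{Q}[t]$ of degree $d$ independently and uniformly at random. For $t$ in the subfield $\FF_{q}$ put
\[
\Gamma_{t}=\big\{\big((\phi_{1}(t),y_{1}),\dots,(\phi_{r}(t),y_{r})\big):\ y_{i}\in\FF_{Q},\ y_{i}^{2}=f(\phi_{i}(t))\big\}\subset\cC(\FF_{Q})^{r}.
\]
Our multisets are
\[
\nu_{t}(x)=|\Gamma_{t}\cap\pi^{-1}(x)|\qquad\text{and}\qquad\mu=\sum_{t\in\FF_{q}}\nu_{t}.
\]

\begin{lemma}\label{lem:model}
The multisets $\nu_{t}$ are identically distributed and $d$-wise independent. Moreover:

(1) $|\nu_{t}|\leq2^{r}$, and $\nu_{t}(-x)=\nu_{t}(x)$ for all $x\in G$.

(2) $\EE\nu_{t}(x)\leq1/|G|$ for all $x\in G$.

(3) $1-2rQ^{-1/2}\leq\EE|\nu_{t}|\leq1$, and $|\EE\widehat{\nu_{t}}(\chi)|\leq1/Q$ for $\chi\neq\chi_{0}$.

(4) $\PP(\nu_{t}(x)\geq2\text{ for some }x)\leq2^{r+1}/M$.
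\end{lemma}

\begin{proof}
By Lagrange interpolation, the values of $\phi_{i}$ at any $d$ distinct points are independent and uniform in $\FF_{Q}$. This proves the first assertion. Part (1) holds since each $y_{i}$ is determined up to sign.

Every $r$-tuple of affine points of $\cC(\FF_{Q})$ belongs to $\Gamma_{t}$ with probability exactly $Q^{-r}$. A fibre of $\pi$ has $|\cC(\FF_{Q})|^{r}/|G|\leq Q^{r}/|G|$ elements, which gives (2). Next put $\chi_{i}(P)=\chi(\lambda(P)\gamma_{i})$ for $1\leq i\leq r$. Then
\[
\EE\widehat{\nu_{t}}(\chi)=\prod_{i=1}^{r}\frac{1}{Q}\Big(\sum_{P\in\cC(\FF_{Q})}\overline{\chi_{i}(P)}-1\Big).
\]
The $i$-th factor lies in $[1-2Q^{-1/2},1]$ if $\chi_{i}$ is trivial, and it equals $-1/Q$ otherwise. If $\chi\neq\chi_{0}$ then some $\chi_{i}$ is non-trivial. This gives (3).

Two distinct elements of $\Gamma_{t}$ differ by changing the signs of the coordinates in a non-empty set $I$. If they have the same image under $\pi$, then each of them satisfies
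\[
2\sum_{i\in I}\lambda(P_{i})\gamma_{i}=0.
\]
Fix $i\in I$ and all coordinates other than $P_{i}$. Since $\gamma_{i}$ has order $M$, this equation leaves at most two values for $\lambda(P_{i})$. So it has at most $2Q^{r}/M$ solutions in $\cC(\FF_{Q})^{r}$. A union bound over $I$ and over the solutions gives (4).
\end{proof}

\subsection{A dichotomy for the Fourier coefficients}

For a polynomial $h$ over $\FF_{Q}$, let $h^{(j)}$ be obtained by raising every coefficient to the power $q^{j}$. Put
\[
h_{ij}=(f\circ\phi_{i})^{(j)}\quad(1\leq i\leq r,\ 0\leq j<k),\qquad H=\prod_{i,j}h_{ij}.
\]
Then $H$ is monic of degree $3drk$. We call $(\phi_{1},\dots,\phi_{r})$ \emph{admissible} if $H$ is squarefree. Fix a basis $\alpha_{1},\dots,\alpha_{k}$ of $\FF_{Q}$ over $\FF_{q}$, and recall that the $k\times k$ matrix $(\alpha_{l}^{q^{j}})_{j,l}$ is invertible.

\begin{lemma}\label{lem:admissible}
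The tuple $(\phi_{1},\dots,\phi_{r})$ is admissible with probability $1-O_{d,r,k}(1/q)$.
\end{lemma}

\begin{proof}
Write each non-leading coefficient of each $\phi_{i}$ as $\sum_{l}c_{l}\alpha_{l}$ with $c_{l}\in\FF_{q}$. This gives $drk$ independent uniform variables. The corresponding coefficient of $\phi_{i}^{(j)}$ is $\sum_{l}c_{l}\alpha_{l}^{q^{j}}$, and $h_{ij}=f^{(j)}\circ\phi_{i}^{(j)}$. Therefore the discriminant of $H$ is a polynomial $\Delta$ of degree $O_{d,r,k}(1)$ in these variables.

To see that $\Delta$ is not the zero polynomial, let the variables take values in $\Fbar$. Since $(\alpha_{l}^{q^{j}})$ is invertible, the above linear forms can be given arbitrary values. In particular we may substitute $t^{d}+b_{ij}$ for $\phi_{i}^{(j)}$, with any $b_{ij}\in\Fbar$. Then $H$ becomes the product of the polynomials $t^{d}+b_{ij}-\zeta$, where $\zeta$ runs through the three distinct roots of $f^{(j)}$. Choose the $b_{ij}$ so that all the numbers $b_{ij}-\zeta$ are distinct and non-zero. As $q\nmid d$, the product is squarefree. Thus $\Delta\neq0$, and by the Schwartz--Zippel lemma it vanishes with probability at most $(\deg\Delta)/q$.
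\end{proof}

\begin{proposition}\label{pro:dichotomy}
Let $(\phi_{1},\dots,\phi_{r})$ be admissible, and put $K=2drk\,2^{rk}$. Then $\big||\mu|-q\big|\leq K\sqrt{q}$, and for every character $\chi$ of $G$,
\[
\text{either}\quad|\widehat{\mu}(\chi)|=|\mu|\quad\text{or}\quad|\widehat{\mu}(\chi)|\leq K\sqrt{q}.
\]
\end{proposition}

\begin{proof}
We first identify the disjoint union of the $\Gamma_{t}$ with the rational points of a curve over $\FF_{q}$. Introduce variables $z_{il}$ and write
\begin{equation}\label{eq:descent}
\Big(\sum_{l=1}^{k}z_{il}\alpha_{l}\Big)^{2}-f(\phi_{i}(t))=\sum_{l=1}^{k}F_{il}(t,z)\alpha_{l},\qquad F_{il}\in\FF_{q}[t,z].
\end{equation}
Let $X_{0}\subset\mathbb{A}^{1+rk}$ be defined over $\FF_{q}$ by the equations $F_{il}=0$. Setting $y_{i}=\sum_{l}z_{il}\alpha_{l}$, we have
\begin{equation}\label{eq:points}
X_{0}(\FF_{q})=\{(t,y_{1},\dots,y_{r})\in\FF_{q}\times\FF_{Q}^{r}:\ y_{i}^{2}=f(\phi_{i}(t))\text{ for all }i\}.
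\end{equation}
Over $\FF_{Q}$ we may use the coordinates $t$ and $y_{ij}=\sum_{l}z_{il}\alpha_{l}^{q^{j}}$. Raising the coefficients in \eqref{eq:descent} to the power $q^{j}$ gives $y_{ij}^{2}-h_{ij}(t)=\sum_{l}F_{il}\alpha_{l}^{q^{j}}$. Hence over $\FF_{Q}$ the equations of $X_{0}$ are equivalent to
\begin{equation}\label{eq:kummer}
y_{ij}^{2}=h_{ij}(t)\qquad(1\leq i\leq r,\ 0\leq j<k).
\end{equation}

By admissibility the $h_{ij}$ are squarefree and pairwise coprime. So no non-empty product of distinct $h_{ij}$ is a square in $\Fbar(t)$, and \eqref{eq:kummer} defines a field extension of $\Fbar(t)$ with Galois group $\ZZ_{2}^{rk}$. The coordinate ring of $X_{0}$ over $\Fbar$ is free over $\Fbar[t]$, so it embeds in this field. Thus $X_{0}$ is a geometrically irreducible curve, finite of degree $2^{rk}$ over the $t$-line. At any of its points at most one $y_{ij}$ vanishes, and then $h_{ij}'(t)\neq0$. By the Jacobian criterion $X_{0}$ is smooth.

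Let $X$ be the smooth projective model of $X_{0}$ over $\FF_{q}$, and let $g$ be its genus. The set $X\setminus X_{0}$ lies over $t=\infty$ and has at most $2^{rk}$ points. The cover of the $t$-line is tame, because $q$ is odd. Its inertia groups are therefore cyclic, of order at most $2$. It can ramify only over the roots of $H$ and over $\infty$. The Riemann--Hurwitz formula gives
\[
2g-2\leq2^{rk}\Big(-2+\frac{3drk+1}{2}\Big),\qquad\text{and so}\qquad2g+2^{rk}\leq K.
\]
Since $|\mu|=|X_{0}(\FF_{q})|$ by \eqref{eq:points}, the first assertion follows from Lemma \ref{lem:weil} (1).

Next we turn $\chi$ into a character of $\Cl(X)$. The formula $\psi_{i}=(\phi_{i}(t),y_{i0})$ defines a non-constant morphism $\psi_{i}:X\to\cC$ over $\FF_{Q}$. Let $\mathfrak{d}=\sum_{P}n_{P}(P)$ be an $\FF_{q}$-rational divisor on $X$, written as a sum of geometric points. Using the group law of $\cC$, put
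\[
\Psi_{i}(\mathfrak{d})=\sum_{P}n_{P}\psi_{i}(P).
\]
This point is fixed by the Galois group of $\Fbar/\FF_{Q}$, so it lies in $\cC(\FF_{Q})$. If $\mathfrak{d}$ is principal, then so is its push-forward under $\psi_{i}$ \cite[Proposition II.3.6]{Silverman}, and the points of a principal divisor on $\cC$ add up to zero \cite[Corollary III.3.5]{Silverman}. Hence $\Psi=(\Psi_{1},\dots,\Psi_{r})$ is a homomorphism from $\Cl(X)$ to $\cC(\FF_{Q})^{r}$, and
\[
\omega=\overline{\chi}\circ\pi\circ\Psi
\]
is a character of finite order of $\Cl(X)$.

The map $\Psi$ sends a point $(t,y_{1},\dots,y_{r})$ of \eqref{eq:points} to the corresponding element of $\Gamma_{t}$. It follows that
\[
\widehat{\mu}(\chi)=\sum_{P\in X_{0}(\FF_{q})}\omega(P).
\]
If $\omega$ is trivial on the classes of degree zero, it is constant on $X(\FF_{q})$, and $|\widehat{\mu}(\chi)|=|\mu|$. Otherwise Lemma \ref{lem:weil} (2) gives $|\widehat{\mu}(\chi)|\leq(2g-2)\sqrt{q}+2^{rk}\leq K\sqrt{q}$.
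\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:group}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Every set of size $N$ satisfies $\Phi(E)\leq\sqrt{|G|}\sqrt{N}$. Also, if $N<|G|$ is even, there is a symmetric set of size $N$ which avoids $0$: take pairs $\{x,-x\}$ with $2x\neq0$ first, and then elements of order two. So we may assume that $|G|$ is large in terms of $r$ and $\eps$. All implied constants depend only on $r$ and $\eps$.

\medskip
\noindent\emph{Step 1: the parameters.} Put
\[
\eta=\min\{\eps,1/r\},\quad\ell=\lceil4/\eta\rceil,\quad d=2\ell^{2},\quad k=\lceil5/\eps\rceil,\quad\theta=|G|^{-\eta},\quad\delta=N/|G|.
\]
With $M$ the exponent of $G$, we have
\begin{equation}\label{eq:theta}
\delta\leq\theta,\qquad1/M\leq\theta,\qquad1/N\leq\theta,\qquad\theta^{\ell}\leq|G|^{-4}.
\end{equation}
By the prime number theorem with the classical error term, there is a prime $q$ with
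\[
N-N/\log^{2}N\leq q\leq N.
\]
For large $|G|$ we have $q>\max\{3,d\}$ and $Q=q^{k}\geq|G|^{4}\geq M^{4}$. Let $\nu_{t}$, $\mu$ and $K$ be as in Section \ref{sec:model}. Note that $K$ depends only on $r$ and $\eps$. By Lemma \ref{lem:model} (3),
\begin{equation}\label{eq:means}
\big|\EE|\mu|-q\big|\leq1,\qquad|\EE\widehat{\mu}(\chi)|\leq1\quad\text{for }\chi\neq\chi_{0}.
\end{equation}

\medskip
\noindent\emph{Step 2: the repeated part.} Let $B_{t}$ be the support of $\nu_{t}$, and let $S=\bigcup_{t}B_{t}$ be the support of $\mu$. With $B_{T}$ as in Lemma \ref{lem:moment}, define
\[
u=\sum_{1\leq|T|\leq\ell}(-1)^{|T|-1}1_{B_{T}}
\]
and
\begin{equation}\label{eq:excess}
\kappa=\mu-u=\sum_{t\in\FF_{q}}(\nu_{t}-1_{B_{t}})+\sum_{2\leq|T|\leq\ell}(-1)^{|T|}1_{B_{T}}.
\end{equation}
Put $b(x)=\PP(x\in B_{t})$. This does not depend on $t$, and it is at most $1/|G|$ by Lemma \ref{lem:model} (2). By inclusion--exclusion, $u=1_{S}$ unless some point lies in $\ell+1$ of the sets $B_{t}$. As $\ell+1\leq d$, we get
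\begin{equation}\label{eq:truncation}
\PP(u\neq1_{S})\leq|G|(q/|G|)^{\ell+1}\leq|G|^{-3}.
\end{equation}

Let $w:G\to\mathbb{C}$ be a fixed function with $|w|\leq1$. We apply Lemma \ref{lem:moment} twice, with $D=2^{r}$. First take $Y_{\{t\}}=\langle\nu_{t},w\rangle$, $Y_{T}=0$ for $|T|\geq2$, and $\beta=1$. Second, take for $Y_{T}$ the pairings of $w$ with the terms of \eqref{eq:excess}. In the second case Lemma \ref{lem:model} (4) allows $\beta=2^{r+1}\theta$. Using \eqref{eq:theta} we obtain
\[
\EE|\langle\mu-\EE\mu,w\rangle|^{2\ell}=O(N^{\ell}),\qquad\EE|\langle\kappa-\EE\kappa,w\rangle|^{2\ell}=O((N\theta)^{\ell}).
\]
By Markov's inequality, outside an event of probability $O(\theta^{\ell/2})=O(|G|^{-2})$,
\begin{equation}\label{eq:concentration}
|\langle\mu-\EE\mu,w\rangle|\leq\theta^{-1/4}\sqrt{N}\quad\text{and}\quad|\langle\kappa-\EE\kappa,w\rangle|\leq\theta^{1/4}\sqrt{N}.
\end{equation}

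\medskip
\noindent\emph{Step 3: the missing density.} Let $\sigma=\EE u$. By independence,
\[
\sigma(x)=\sum_{j=1}^{\ell}(-1)^{j-1}\binom{q}{j}b(x)^{j}.
\]
Since $qb(x)\leq\delta\leq1/2$, the terms of this alternating sum do not increase in size. So $0\leq\sigma\leq\delta$. Define the deterministic function
\[
\rho=\frac{\delta-\sigma}{1-\sigma}.
\]
It satisfies $\rho(-x)=\rho(x)$ by Lemma \ref{lem:model} (1), and
\begin{equation}\label{eq:rho}
0\leq\rho\leq\delta\leq\theta,\qquad\rho+(1-\rho)\sigma=\delta.
\end{equation}
From \eqref{eq:excess} and Lemma \ref{lem:model} (4) we have
\[
\sum_{x}|\EE\kappa(x)|\leq2^{2r+1}q\theta+|G|\sum_{j=2}^{\ell}(q/|G|)^{j}=O(N\theta).
\]
Together with \eqref{eq:means}, this gives $\sum_{x}\sigma(x)\geq q-O(N\theta)$. Therefore
\begin{equation}\label{eq:mass}
\sum_{x}\rho(x)\leq2\sum_{x}(\delta-\sigma(x))\leq2(N-q)+O(N\theta)=O(N/\log^{2}N).
\end{equation}

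\medskip
\noindent\emph{Step 4: choosing the polynomials.} By Lemma \ref{lem:admissible}, the estimate \eqref{eq:truncation} and a union bound, the following hold simultaneously with probability $1-O(1/q)$:
\begin{itemize}
\item the tuple $(\phi_{1},\dots,\phi_{r})$ is admissible;
\item $u=1_{S}$;
\item \eqref{eq:concentration} holds for $w=\overline{\chi}$ and for $w=\theta^{-1}\rho\overline{\chi}$, for all characters $\chi$.
\end{itemize}
We fix such a tuple. The functions $\EE\mu$, $\EE\kappa$, $\sigma$ and $\rho$ keep their earlier meaning.

Since $\theta^{-1/4}\leq N^{1/4}$, the estimates \eqref{eq:means} and \eqref{eq:concentration} show that for $\chi\neq\chi_{0}$,
\[
|\widehat{\mu}(\chi)|\leq1+N^{3/4}<q-K\sqrt{q}\leq|\mu|.
\]
So the first alternative of Proposition \ref{pro:dichotomy} does not occur, and $|\widehat{\mu}(\chi)|\leq K\sqrt{q}$. Using also the bound for $|\mu|$ in that proposition, and \eqref{eq:means}, we find that
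\[
|\langle\mu-\EE\mu,\overline{\chi}\rangle|\leq K\sqrt{N}+1
\]
for every $\chi$, including $\chi_{0}$. Now $1_{S}-\sigma=(\mu-\EE\mu)-(\kappa-\EE\kappa)$. Hence for every $\chi$,
\begin{equation}\label{eq:S}
\begin{aligned}
|\langle(1-\rho)(1_{S}-\sigma),\overline{\chi}\rangle|&\leq K\sqrt{N}+1+(\theta^{1/4}+\theta^{3/4}+\theta^{5/4})\sqrt{N}\\
&\leq(K+1)\sqrt{N}.
\end{aligned}
\end{equation}

\medskip
\noindent\emph{Step 5: completing the set.} The set $S$ is symmetric. Form a random symmetric set $R$ by including each class $\{x,-x\}$ independently with probability $\rho(x)$, and let $E_{0}=S\cup R$. By \eqref{eq:rho},
\begin{equation}\label{eq:identity}
1_{E_{0}}-\delta=(1-\rho)(1_{S}-\sigma)+(1-1_{S})(1_{R}-\rho).
\end{equation}
Each Fourier coefficient of the last term is a sum, over the classes outside $S$, of independent real random variables with mean zero and absolute value at most $2$. The total variance is at most $2\sum_{x}\rho(x)$. By \eqref{eq:bernstein} and \eqref{eq:mass}, such a coefficient exceeds $\sqrt{N}$ in absolute value with probability at most $2\exp(-c\log^{2}N)$, where $c=c(r,\eps)>0$. This is less than $1/|G|$, because $N\geq|G|^{\eps}$ and $|G|$ is large. So for some $R$ all these coefficients are at most $\sqrt{N}$ in absolute value. For this $R$, \eqref{eq:S} and \eqref{eq:identity} give
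\[
\Phi(E_{0})\leq(K+2)\sqrt{N},\qquad\big||E_{0}|-N\big|\leq(K+2)\sqrt{N}.
\]

Finally delete from $E_{0}$ the at most $2^{r}$ elements with $2x=0$. Then add or delete pairs $\{x,-x\}$ with $2x\neq0$ until the size is $2\lfloor N/2\rfloor$, and add one further point if $N$ is odd. This changes at most $(K+3)\sqrt{N}$ points. The resulting set $E$ has $N$ elements and satisfies
\[
\Phi(E)\leq(2K+5)\sqrt{N}.
\]
If $N$ is even, it is symmetric and avoids $0$.
\end{proof}

\begin{remark}\label{rem:constant}
Once $|G|$ is large in terms of $r$ and $\eps$, the proof gives the constant $2K+5\leq2^{cr/\eps}$, with $c$ absolute.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G=\F$, $r=n$ and $\eps=\min\{s,n-s\}/(2n)$. If $p$ is large then $N=\lfloor p^{s}\rfloor$ lies between $|G|^{\eps}$ and $|G|^{1-\eps}$, and Theorem \ref{thm:group} applies. For the finitely many remaining primes any set of size $N$ will do, after $C$ is increased.
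\end{proof}

\section{Proofs of Corollaries \ref{cor:iff} and \ref{cor:cyclic}}\label{sec:cor}

The following lower bound is standard. We include the short proof.

\begin{lemma}\label{lem:lower}
Let $E\subset G$ have $N$ elements. Let $h$ be an integer with $1\leq h\leq N$ and $N^{h}\leq|G|/2$. Then $\Phi(E)\geq\frac14\sqrt{hN}$.
\end{lemma}

\begin{proof}
The $h$-fold convolution of $1_{E}$ has total mass $N^{h}$, and it is supported on at most $L=\binom{N+h-1}{h}$ points. By Plancherel's identity and the Cauchy--Schwarz inequality,
\[
N^{2h}+|G|\Phi(E)^{2h}\geq\sum_{\chi}|\widehat{E}(\chi)|^{2h}\geq|G|N^{2h}/L.
\]
Since $L\leq N^{h}\leq|G|/2$, we get $\Phi(E)^{2h}\geq N^{2h}/(2L)$. Also $L\leq(2eN/h)^{h}$, so $\Phi(E)^{2}\geq hN/(4e)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
If $\log|G_{i}|=O(\log N_{i})$, apply Theorem \ref{thm:group} with a smaller value of $\eps$. Otherwise
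\[
h_{i}=\min\Big\{N_{i},\Big\lfloor\frac{\log(|G_{i}|/2)}{\log N_{i}}\Big\rfloor\Big\}
\]
is unbounded. By Lemma \ref{lem:lower}, so is $\Phi(E_{i})/\sqrt{N_{i}}$ for any choice of the sets $E_{i}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cyclic}]
Take $E\subset\ZZ_{M}$ from Theorem \ref{thm:group}. For $(a)$, join $x$ and $y$ when $x-y\in E$. The characters form a basis of eigenvectors of this graph, with eigenvalues $\widehat{E}(\chi)$. For $(b)$, select the rows indexed by $E$. The inner product of two distinct normalized columns is then $\widehat{E}(\chi)/N$ for some $\chi\neq\chi_{0}$.
\end{proof}

\section{Further results}\label{sec:further}

If repeated elements are allowed, as is usual for small-bias sample spaces, the upper restriction on $N$ disappears.

\begin{proposition}\label{pro:multi}
Let $G$ be generated by $r$ elements and let $\eps>0$. For every integer $N\geq|G|^{\eps}$ there is a multiset $\mu$ in $G$ with $|\mu|=N$ and $\Phi(\mu)=O_{r,\eps}(\sqrt{N})$.
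\end{proposition}

\begin{proof}
The group $G'=G\times\ZZ_{N^{2}}$ is generated by $r+1$ elements, and $N^{2}\leq|G'|\leq N^{2+1/\eps}$. Theorem \ref{thm:group} gives $E\subset G'$ with $|E|=N$ and $\Phi(E)=O_{r,\eps}(\sqrt{N})$. Let $\mu$ be the projection of $E$ to $G$, counted with multiplicity. Every non-trivial Fourier coefficient of $\mu$ is a non-trivial Fourier coefficient of $E$.
\end{proof}

We turn to a general finite field $F$, of order $p^{a}$. The quantity $\Phi(E)$ for $E\subset F^{n}$ depends only on the additive group, which is $\FF_{p}^{an}$. If $a$ is bounded, Theorem \ref{thm:main} gives Salem sets of size $\lfloor|F|^{s}\rfloor$. If $a$ is large, the classical construction behind the dual BCH codes gives Salem sets whose size is a power of $p$. Together the two cover all finite fields, with an arbitrarily small loss in the dimension.

\begin{proposition}\label{pro:allfields}
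Let $0<s<n$ and $\tau>0$. There is a constant $C=C(n,s,\tau)$ such that for every finite field $F$ there exists $E\subset F^{n}$ with
\[
\tfrac12|F|^{s-\tau}\leq|E|\leq|F|^{s}\quad\text{and}\quad\Phi(E)\leq C\sqrt{|E|}.
\]
\end{proposition}

\begin{proof}
Let $|F|=p^{a}$. If $a<\max\{1/s,1/\tau\}$, apply Theorem \ref{thm:main} with $an$ and $as$ in place of $n$ and $s$.

Otherwise put $j=\lfloor as\rfloor\geq as/2$ and $h=\lceil an/j\rceil\leq2n/s+1$. Choose integers $1=b_{1}<\dots<b_{h}\leq2h-1$ prime to $p$, and a surjective $\FF_{p}$-linear map $\Lambda:\FF_{p^{j}}^{h-1}\to\FF_{p}^{an-j}$. Identify the additive group of $F^{n}$ with $\FF_{p^{j}}\times\FF_{p}^{an-j}$, and let
\[
E=\{(t,\Lambda(t^{b_{2}},\dots,t^{b_{h}})):t\in\FF_{p^{j}}\}.
\]
Then $|F|^{s-\tau}\leq|E|=p^{j}\leq|F|^{s}$. Each non-trivial Fourier coefficient of $E$ is a complete additive character sum over $\FF_{p^{j}}$, with a polynomial whose degree is one of the $b_{i}$. By Weil's bound \cite[Theorem 5.38]{LN}, its absolute value is at most $(2h-2)p^{j/2}\leq(4n/s)\sqrt{|E|}$.
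\end{proof}

Three questions are left open by our method.

First, we do not know whether the constant in Theorem \ref{thm:group} can be chosen independently of $r$. A positive answer would allow $\tau=0$ in Proposition \ref{pro:allfields}. The groups $\ZZ_{6}^{r}$ with $r\to\infty$ are a natural test case.

Second, we do not know whether Theorem \ref{thm:group} extends to $N=|G|^{1-o(1)}$. By Proposition \ref{pro:multi}, the only difficulty there is the removal of repeated elements.

Third, for large cyclic groups, Lemma \ref{lem:lower} and Remark \ref{rem:constant} place the best constant between a multiple of $\eps^{-1/2}$ and $2^{O(1/\eps)}$. It would be interesting to know whether it is polynomial in $1/\eps$.

\end{document}
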